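\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\renewcommand{\Re}{\Real}
\renewcommand{\Im}{\Imaginary}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title[Minimal surfaces from forces on circle packings]{Minimal surfaces from tangential forces on\\ circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Lam's theorem that the holomorphic quadratic differentials of Koebe type on a circle packing correspond to those of general type on a triangulation of its medial graph, and that one Weierstrass surface is the restriction of the other. Both kinds of differentials describe the same tangential forces between the circles. The correspondence is computed one circle at a time, by cutting the ears off a triangulated polygon.
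\end{abstract}
\maketitle

\section{Introduction}

Circle packings have served as a model for conformal maps since Thurston's conjecture on the approximation of the Riemann mapping, proved by Rodin and Sullivan \cite{RS}. In view of the Weierstrass representation, one expects them to produce discrete minimal surfaces as well. Bobenko, Hoffmann and Springborn \cite{BHS} constructed such surfaces from orthogonal circle patterns, and Bobenko, Pottmann and Wallner \cite{BPW} defined the mean curvature of polyhedral surfaces through their offsets.

Two classes of discrete minimal surfaces concern us here. Those of \emph{Koebe type} have a Gauss map whose edges touch the unit sphere. Those of \emph{general type} are defined by a condition on edge lengths and dihedral angles. Lam \cite{Lam1,Lam2} represented each class by its own kind of discrete holomorphic quadratic differential. The main theorem of \cite{Lam2}, Theorem 6.1 there, says that on a circle packing the two kinds of differentials are in bijection, and that the surface given by one is a restriction of the surface given by the other.

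Lam's argument, the only earlier proof we know, identifies both spaces with a third one, the infinitesimal deformations of the packing modulo M\"obius transformations. It needs a description of packings by cross ratios, the $sl(2,\mathbb{C})$-valued deformation theory of circle patterns due to Lam and Pinkall \cite{LP}, and a corresponding theory for packings based on Orick's thesis \cite{Orick}.

The purpose of this note is to prove the theorem (Theorem \ref{thm:main}) directly from the defining equations, with none of these tools. Think of the triangulated polygon inscribed in each circle as a truss. A differential $q$ of general type is a stress in these trusses for which the forces passed between touching circles are tangential. A differential $\lambda$ of Koebe type is a system of tangential forces that keeps every interior circle in equilibrium. A triangulated polygon carries a balanced load in exactly one way, and this gives the bijection:
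\[
q \;\xleftrightarrow{\ \text{Lemma \ref{lem:polygon}}\ }\; \text{balanced tangential forces} \;\xleftrightarrow{\ \text{Lemma \ref{lem:tangent}}\ }\; \lambda .
\]

The link between quadratic differentials and stresses is not new. For the general type it appears in \cite{Lam1}. Connelly, Gortler and Theran \cite[Section 2]{CGT} record Lam's observation that differentials of Koebe type are certain stresses on the contact graph, and they restate his theorem in that language without reproving it. Lemma \ref{lem:polygon} is the classical method of joints; see \cite{TW} for frameworks built by adding vertices of degree two. The rectangle in Lemma \ref{lem:tangent} comes from \cite[Lemma 4.3]{Lam2}, and the expansion \eqref{eq:expand} is a form of the closedness computation in \cite{Lam1}. What we add is the splitting of the equations for $q$ between the two circles at a point of tangency, which reduces the theorem to a single polygon. No result of these papers is used in the proof.

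In section \ref{sec:background} we fix the definitions. In section \ref{sec:forces} we prove the two lemmas, and in section \ref{sec:main} the theorem. In section \ref{sec:boundary} we explain why the medial graph must have faces at the boundary circles for the bijection to hold, and we prove what remains true without them.

\section{Background}\label{sec:background}

Let $G$ be an oriented triangulated disk. A \textbf{circle packing} assigns to each vertex $\fu$ a circle $C_\fu\subset\mathbb{C}$ with center $c_\fu$, so that the circles at the ends of an edge are externally tangent. The edges of $G$ are also denoted by letters $i,j,\dots$, and $z_i$ is the point of tangency belonging to $i=\{\fu\fv\}$. The edge directed from $\fu$ to $\fv$ is $e_{\fu\fv}$. The subscript $int$ marks interior vertices and edges.

The \textbf{medial graph} $MG$ has the edges of $G$ as its vertices. The three edges of a face of $G$ span a triangle of $MG$, which we identify with that face. The edges at a vertex $\fv$, taken in order, span a polygon $P_\fv$ inscribed in $C_\fv$. If $\fv$ is a boundary vertex, then $P_\fv$ is closed by a side joining the two boundary edges at $\fv$. We call this side the \emph{base} of $P_\fv$. If $\fv$ has degree two, $P_\fv$ consists of its base alone. These triangles and polygons form a disk, oriented like $G$, whose boundary consists of the bases. We triangulate every $P_\fv$ arbitrarily by diagonals, keep the name $P_\fv$, and call the resulting triangulated disk $TMG$. Thus $F(G)\subset F(TMG)$, and:
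\begin{itemize}
\item each edge of $TMG$ lies in exactly one $P_\fv$, and is interior unless it is a base;
\item the vertex $i=\{\fu\fv\}$ lies in $P_\fu$ and $P_\fv$ only, and is interior in $TMG$ exactly when $\{\fu\fv\}\in E_{int}(G)$, that is, when it is not an end of a base.
\end{itemize}

Let $i=\{\fu\fv\}$ be an interior edge, with the face $\{\fu\fv\fs\}$ to the left of $e_{\fu\fv}$ and $\{\fv\fu\ft\}$ to the right. With $k=\{\fu\fs\}$ and $m=\{\fu\ft\}$, put
\[
\omega(e_{\fu\fv})=\frac{(z_k-z_i)(z_m-z_i)}{z_m-z_k},
\qquad\text{so that}\qquad
\frac{1}{\omega(e_{\fu\fv})}=\frac{1}{z_k-z_i}-\frac{1}{z_m-z_i}.
\]
For the definitions to make sense we assume $z_k\neq z_m$ here, and $z_i\neq z_j$ for all edges $\{ij\}$ of $TMG$. Both conditions are automatic if the circles bound disks with disjoint interiors.

\begin{definition}[\cite{LP,Lam2}]
A function $q:E_{int}(TMG)\to\mathbb{R}$ is a holomorphic quadratic differential \emph{of general type} if
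\begin{equation}\label{eq:general}
\sum_j q_{ij}=0,\qquad \sum_j\frac{q_{ij}}{z_j-z_i}=0\qquad\text{for all } i\in V_{int}(TMG).
\end{equation}
A function $\lambda:E_{int}(G)\to\mathbb{R}$ is a holomorphic quadratic differential \emph{of Koebe type} if
\begin{equation}\label{eq:koebe}
\sum_{\fu}\frac{\lambda_{\fu\fv}}{\omega(e_{\fv\fu})}\,z_{\{\fu\fv\}}^{\,p}=0\qquad\text{for all }\fv\in V_{int}(G)\text{ and }p=0,1,2.
\end{equation}
The sums run over the neighbors of $i$ and of $\fv$ respectively.
\end{definition}

The \textbf{Weierstrass formulas} involve the vectors
\[
X(z)=\begin{pmatrix}1-z^2\\ \mathbf{i}(1+z^2)\\ 2z\end{pmatrix},\qquad
Y(z,w)=\frac{1}{w-z}\begin{pmatrix}1-zw\\ \mathbf{i}(1+zw)\\ z+w\end{pmatrix}=-Y(w,z).
\]
Substituting $w=z+(w-z)$ gives
\begin{equation}\label{eq:expand}
Y(z,w)=\frac{X(z)}{w-z}+\frac12X'(z).
\end{equation}
The realizations $\mathcal{F}:F(G)\to\mathbb{C}^3$ of $\lambda$ and $\hat{\mathcal{F}}:F(TMG)\to\mathbb{C}^3$ of $q$ are defined by their jumps across interior edges:
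\begin{equation}\label{eq:weierstrass}
\mathcal{F}_{\mathrm{left}(e_{\fu\fv})}-\mathcal{F}_{\mathrm{right}(e_{\fu\fv})}=\frac{\lambda_{\fu\fv}}{\omega(e_{\fu\fv})}X(z_{\{\fu\fv\}}),
\qquad
\hat{\mathcal{F}}_{\mathrm{left}(e_{ij})}-\hat{\mathcal{F}}_{\mathrm{right}(e_{ij})}=q_{ij}Y(z_i,z_j).
\end{equation}
Both jumps change sign when the edge is reversed (for $\omega$ see Lemma \ref{lem:tangent}). They add up to zero around every interior vertex, by \eqref{eq:koebe} in the first case and by \eqref{eq:general} and \eqref{eq:expand} in the second. Since $G$ and $TMG$ are disks, $\mathcal{F}$ and $\hat{\mathcal{F}}$ exist and are unique up to translation. The minimal surfaces of Koebe type and of general type in \cite{Lam1,Lam2} are $\Re\mathcal{F}$ and $\Im\hat{\mathcal{F}}$ respectively.

\section{Forces on inscribed polygons}\label{sec:forces}

Given real numbers $q_{ij}$ on the edges of $P_\fv$ at a vertex $i$, we write
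\[
f_i^\fv=\sum_{j:\,\{ij\}\in P_\fv}\frac{q_{ij}}{z_j-z_i}.
\]
Its complex conjugate is the force exerted on the joint $z_i$ by bars with stresses $q_{ij}/|z_j-z_i|^2$.

For distinct points $z_i,z_j\in C_\fv$, the equation $|z_j-c_\fv|^2=|z_i-c_\fv|^2$ can be written as
\begin{equation}\label{eq:circle}
2\Re\frac{c_\fv-z_i}{z_j-z_i}=1.
\end{equation}
Multiplying by $q_{ij}$ and summing, we see that the sum of the $q_{ij}$ measures the radial part of the force:
\begin{equation}\label{eq:radial}
\sum_{j:\,\{ij\}\in P_\fv}q_{ij}=2\Re\big((c_\fv-z_i)f_i^\fv\big).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $i=\{\fu\fv\}\in E_{int}(G)$. Then $\omega(e_{\fv\fu})=-\omega(e_{\fu\fv})$. A number $\zeta\in\mathbb{C}$ satisfies $\Re((c_\fv-z_i)\zeta)=0$ if and only if it is a real multiple of $1/\omega(e_{\fu\fv})$.
\end{lemma}

\begin{proof}
The map $z\mapsto 1/(z-z_i)$ sends $C_\fu$ and $C_\fv$ to parallel lines, and $C_\fs$ and $C_\ft$ to circles touching both lines. The four points of contact form a rectangle. The numbers $1/\omega(e_{\fu\fv})$ and $1/\omega(e_{\fv\fu})$ are its two sides on these lines, traversed in opposite directions. This proves the first claim. Next, $1/\omega(e_{\fv\fu})$ is a difference of two terms $1/(z_j-z_i)$ with $z_j\in C_\fv$. By \eqref{eq:circle}, it is a nonzero solution of $\Re((c_\fv-z_i)\zeta)=0$, and the solutions form a real line.
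\end{proof}

\begin{lemma}\label{lem:polygon}
Let $P$ be a triangulated polygon inscribed in a circle, or a single chord, with no edge of length zero. Let $\{ab\}$ be a side of $P$, and write $f_i=\sum_j q_{ij}/(z_j-z_i)$, summed over the edges of $P$ at $i$.
\begin{enumerate}
\item For any $\mu_i\in\mathbb{C}$ given at the vertices $i\neq a,b$, there is exactly one real function $q$ on the edges other than $\{ab\}$ with $f_i=\mu_i$ for all $i\neq a,b$.
\item For any $\mu_i\in\mathbb{C}$ given at all vertices with $\sum\mu_i=\sum\mu_iz_i=0$, there is exactly one real function $q$ on all edges with $f_i=\mu_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is nothing to prove if $P$ is the chord $\{ab\}$. Otherwise some vertex $i\neq a,b$ has only two neighbors $j,k$: take the tip of a triangle farthest from $\{ab\}$ in the dual tree. Three distinct points of a circle are not collinear, so $1/(z_j-z_i)$ and $1/(z_k-z_i)$ are a basis of $\mathbb{C}$ over $\mathbb{R}$. Hence the equation $f_i=\mu_i$ has a unique real solution $q_{ij},q_{ik}$. Move these now known terms to the right-hand sides of the remaining equations, delete $i$, and use induction.

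(2) Determine $q$ off $\{ab\}$ by (1), and set $q_{ab}=0$ for the moment. The errors $r_i=\mu_i-f_i$ vanish for $i\neq a,b$. Collecting the two terms of each edge gives $\sum f_i=0$ and $\sum f_iz_i=-\sum_{\{ij\}}q_{ij}\in\mathbb{R}$. Therefore $r_b=-r_a$, and $(z_a-z_b)r_a=\sum r_iz_i$ is real. So the real number $q_{ab}=(z_b-z_a)r_a$, and no other, removes the errors at $a$ and $b$.
\end{proof}

\section{From general type to Koebe type and back}\label{sec:main}

\begin{theorem}[Lam {\cite[Theorem 6.1]{Lam2}}]\label{thm:main}
For every circle packing of a triangulated disk $G$ and every triangulation $TMG$ of its medial graph, the equations
\begin{equation}\label{eq:match}
f_i^\fv=\frac{\lambda_{\fu\fv}}{\omega(e_{\fu\fv})}\qquad\text{for all oriented interior edges }e_{\fu\fv},\text{ where } i=\{\fu\fv\},
\end{equation}
define a linear bijection between the holomorphic quadratic differentials $q$ of general type and $\lambda$ of Koebe type. The realizations \eqref{eq:weierstrass} of corresponding differentials satisfy $\hat{\mathcal{F}}|_{F(G)}=\mathcal{F}$ up to a translation.
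\end{theorem}

\begin{proof}
\emph{Step 1. A real function $q$ is of general type if and only if \eqref{eq:match} holds for some real function $\lambda$.}
At an interior vertex $i=\{\fu\fv\}$, the second equation in \eqref{eq:general} is $f_i^\fu=-f_i^\fv$. If it holds, then adding \eqref{eq:radial} for $P_\fu$ and $P_\fv$ gives
\[
\sum_jq_{ij}=2\Re\big((c_\fv-c_\fu)f_i^\fv\big).
\]
The vector $c_\fv-c_\fu$ is a nonzero real multiple of $c_\fv-z_i$. By Lemma \ref{lem:tangent}, the two equations \eqref{eq:general} at $i$ thus say exactly that $f_i^\fv=\lambda_{\fu\fv}/\omega(e_{\fu\fv})$ and $f_i^\fu=\lambda_{\fu\fv}/\omega(e_{\fv\fu})$ for one real number $\lambda_{\fu\fv}$, which is clearly unique.

\emph{Step 2. This $\lambda$ is of Koebe type.}
By \eqref{eq:match} and Lemma \ref{lem:tangent}, the sum \eqref{eq:radial} vanishes. So \eqref{eq:expand} gives
\begin{equation}\label{eq:key}
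\sum_{j:\,\{ij\}\in P_\fv}q_{ij}Y(z_i,z_j)=\frac{\lambda_{\fu\fv}}{\omega(e_{\fu\fv})}X(z_i).
\end{equation}
For $\fv\in V_{int}(G)$, add these equations over all vertices $i$ of $P_\fv$. The left side cancels edge by edge, because $Y$ is antisymmetric. The entries of $X(z)$ span the same space as $1,z,z^2$, so we obtain \eqref{eq:koebe}.

\emph{Step 3. For $\lambda$ of Koebe type, \eqref{eq:match} has exactly one real solution $q$.}
The polygons have no edges in common, so \eqref{eq:match} splits into one system for each $P_\fv$. If $\fv$ is a boundary vertex, this is the system of Lemma \ref{lem:polygon}(1), with $\{ab\}$ the base. If $\fv$ is interior, it is the system of Lemma \ref{lem:polygon}(2), whose hypothesis is \eqref{eq:koebe} for $p=0,1$. By Step 1 the solution is of general type, and the bijection is established.

\emph{Step 4. The realizations agree.}
Turn counterclockwise about the vertex $i=\{\fu\fv\}$ of $TMG$, from the triangle $\mathrm{right}(e_{\fu\fv})$ to the triangle $\mathrm{left}(e_{\fu\fv})$. This path runs through $P_\fv$ and crosses each of its edges $e_{ij}$ from right to left. Hence the left side of \eqref{eq:key} equals $\hat{\mathcal{F}}_{\mathrm{left}(e_{\fu\fv})}-\hat{\mathcal{F}}_{\mathrm{right}(e_{\fu\fv})}$, while the right side is the jump of $\mathcal{F}$. Since the dual graph of $G$ is connected, $\hat{\mathcal{F}}|_{F(G)}-\mathcal{F}$ is constant.
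\end{proof}

\begin{remark}
Since $X$ has no zeros, $\mathcal{F}$ determines $\lambda$. So there is only one correspondence with $\hat{\mathcal{F}}|_{F(G)}=\mathcal{F}$, and ours agrees with the one obtained from deformations in \cite{Lam2}. The proof shows in addition that the values of $q$ on $P_\fv$ depend only on the values of $\lambda$ at $\fv$ and on the chosen triangulation of $P_\fv$.
\end{remark}

\section{Boundary circles}\label{sec:boundary}

The description of the medial graph in \cite[Section 2]{Lam2} lists faces only for the faces and the \emph{interior} vertices of $G$. Read literally, it gives the smaller complex $T^\circ\subset TMG$ formed by the triangles of $F(G)$ and the polygons $P_\fv$ with $\fv\in V_{int}(G)$. The interior edges of $T^\circ$ are the edges of these polygons. Its interior vertices are the edges of $G$ with two interior ends.

The statement about extension is unaffected. Given $\lambda$, the differential $q$ and the realization $\hat{\mathcal{F}}$ of Theorem \ref{thm:main} restrict to $T^\circ$, where they still satisfy \eqref{eq:general} and \eqref{eq:weierstrass}, and $\hat{\mathcal{F}}$ still extends $\mathcal{F}$.

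The bijection, however, fails on $T^\circ$. Let $G$ consist of three triangles around one interior vertex. Then \eqref{eq:koebe} is a Vandermonde system and forces $\lambda=0$. But $T^\circ$ has three interior edges and no interior vertex, so its differentials of general type form a space of dimension three. This is why we have included the boundary polygons.

To work on $T^\circ$ one has to add a boundary condition. Let $E'$ be the set of edges of $G$ with at least one interior end. The equations \eqref{eq:koebe} involve only the values of $\lambda$ on $E'$. We claim that \emph{their solutions $\lambda:E'\to\mathbb{R}$ correspond bijectively to those differentials $q$ of general type on $T^\circ$ that also satisfy $\sum_jq_{ij}=0$ at each $i\in E'$ with a boundary end.} Indeed, let $i=\{\fu\fv\}$ with $\fv$ interior and $\fu$ on the boundary. The interior edges of $T^\circ$ at $i$ are those of $P_\fv$. By \eqref{eq:radial} and Lemma \ref{lem:tangent}, the added condition says exactly that \eqref{eq:match} holds for $e_{\fu\fv}$ with a real $\lambda_{\fu\fv}$. Steps 1--3 now apply as written, with \eqref{eq:match} imposed only for interior $\fv$.

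\end{document}
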